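\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lqr}{{L^q_tL^r_x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $\rho$ be the average over the unit sphere of velocities of the solution to the kinetic transport equation. In every dimension $d\ge2$ we determine, apart from borderline cases, all $p,q,r\in(1,\infty)$ and all $\beta_+,\beta_-$ for which $D_+^{\beta_+}D_-^{\beta_-}\rho$ maps $L^p_{x,v}$ to $L^q_tL^r_x$. This extends to every $p$ the characterisation for $p=2$ due to Bennett, Bez, Guti\'errez and Lee. For $p>2$ the main step is a sharp off-diagonal, mixed-norm decoupling inequality for the wave equation, which we prove in the whole range $2\le p\le q,r\le\infty$. For $p<2$ further necessary conditions appear, and we match them using a hairbrush estimate for light rays.
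\end{abstract}

\title[Velocity averages of $L^p$ data]{Sharp velocity averaging estimates in hyperbolic Sobolev spaces for $L^p$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The kinetic transport equation $(\partial_t+v\cdot\nabla)F=0$ with initial data $f$ is solved by $F(x,v,t)=f(x-tv,v)$. Our subject is the regularity of the velocity average
\[
\rho f(x,t)=\int_{\Sp}f(x-tv,v)\dd\sigma(v),\qquad (x,t)\in\R^d\times\R,
\]
as measured by global estimates of the form
\begin{equation}\label{e:main}
\|D_+^{\beta_+}D_-^{\beta_-}\rho f\|_{\lqr}\le C\|f\|_{L^p(\R^d\times\Sp)}.
\end{equation}
The operators $D_+$ and $D_-$ have space-time symbols $|\xi|+|\tau|$ and $||\xi|-|\tau||$. Dilation invariance forces
\begin{equation}\label{e:scaling}
\beta_++\beta_-=\frac dr+\frac1q-\frac dp .
\end{equation}

The case $p=q=r=2$ goes back to Bournaveas and Perthame \cite{BP} and Bournaveas and Guti\'errez \cite{BG}. For $p=2$ and $q,r\in[2,\infty)$, Bennett, Bez, Guti\'errez and Lee \cite[Theorem 1.1]{BBGL} found the sharp threshold for $\beta_+$, and the critical case which they left open was settled by Bez, Cunanan and Lee \cite{BCL}. For $2<p\le q=r$, a sufficient condition for data in the Besov space $\dot B^s_{p,2}$ is given in \cite[Theorem 6.5]{BBGL}. We know of no earlier characterisation for any $p\neq2$.

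Our main result identifies the threshold for all $p$, $q$ and $r$. Let $\beta_+^*=\min\{\gamma_1,\gamma_2,\gamma_3,\gamma_4\}$, where
\begin{align*}
\gamma_1&=\frac{d-1}2+\frac{d+1}{2r}-\frac dp, & \gamma_2&=\frac1q+\frac dr-\frac{d+1}{2p},\\
\gamma_3&=\frac{d-1}4, & \gamma_4&=\frac12+\frac1{2q}+\frac dr-\frac{d+2}{2p}.
\end{align*}
For $r\ge p$ we also define $q_*$ by
\[
\frac1{q_*}=\min\bigg\{\frac1p,\ \frac{d-1}{p'},\ \frac d{2p'}+\frac{d-2}2\Big(\frac1p-\frac1r\Big),\ \frac1{p'}+(d-1)\Big(\frac1p-\frac1r\Big)\bigg\}.
\]

\begin{theorem}\label{t:main}
Let $d\ge2$, $p,q,r\in(1,\infty)$, and assume \eqref{e:scaling}.
\begin{enumerate}
\item Suppose $p\ge2$. Then \eqref{e:main} holds if $q,r\ge p$ and $\beta_+<\beta_+^*$. It fails if $\min\{q,r\}<p$ or $\beta_+>\beta_+^*$.
\item Suppose $p<2$. Then \eqref{e:main} holds if $r\ge p$, $q>q_*$ and $\beta_+<\beta_+^*$. It fails if $r<p$, $q<q_*$ or $\beta_+>\beta_+^*$.
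\end{enumerate}
In both cases \eqref{e:main} also fails when $\beta_+=\gamma_2$.
\end{theorem}

When $p=2$ only $\gamma_1$ and $\gamma_2$ matter, and we recover \cite[Theorem 1.1]{BBGL}. The exponent $\gamma_3$ can be strictly smaller than the other three only if $p>2$, and $\gamma_4$ only if $p<2$ and $d\ge4$. To illustrate the gain over \cite[Theorem 6.5]{BBGL}, take $p=q=r\ge\frac{2(d+1)}{d-1}$. That theorem requires $\beta_->\frac{d-1}2-\frac{3(d-1)}{2p}$ and $f\in\dot B^0_{p,2}$. Theorem \ref{t:main} allows all $f\in L^p$, and shows that the exact condition is $\beta_->-\frac{d-1}{2p}$. We do not decide the remaining borderline cases, namely $\beta_+=\beta_+^*<\gamma_2$ for $p\ne2$, and $q=q_*$ for $p<2$.

The $L^2$ theory rests on Strichartz estimates for $U(t)=e^{-it\sqrt{-\Delta}}$, and our second result is their substitute for $p>2$. For $\lambda\ge1$, let $\Omega_\lambda$ be a maximal $\lambda^{-1/2}$-separated subset of $\Sp$. Let $(\chi_\omega)_{\omega\in\Omega_\lambda}$ be the usual smooth partition of unity, homogeneous of degree zero, with $\chi_\omega$ supported within angle $O(\lambda^{-1/2})$ of $\omega$. Put
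\[
\|h\|_{\lambda,p}=\bigg(\sum_{\omega\in\Omega_\lambda}\|\chi_\omega(D)h\|_{L^p}^p\bigg)^{1/p}
\]
and $s^*=\max\{s_1,s_2,s_3\}$, where
\[
s_1=\frac{d+1}2\Big(\frac1p-\frac1r\Big),\quad s_2=\frac{d-1}2+\frac1p-\frac1q-\frac dr,\quad s_3=\frac{d-1}2\Big(\frac12-\frac1p\Big).
\]

\begin{theorem}\label{t:wave}
Let $d\ge2$, $2\le p\le q,r\le\infty$ and $\eps>0$. If $\widehat h$ is supported where $|\xi|\sim\lambda$, then
\[
\|U(t)h\|_{L^q_t([0,1];L^r_x)}\le C_\eps\lambda^{s^*+\eps}\|h\|_{\lambda,p}.
\]
The exponent $s^*$ cannot be lowered.
\end{theorem}

For $p=q=r$ this is the $\ell^p$ decoupling theorem of Bourgain and Demeter \cite{BD}, in the form given to it by Rozendaal \cite{Roz}. For $p<q=r$, Rozendaal and Schippa \cite{RS} used bilinear restriction theory to obtain the exponent $\max\{s_1,s_2\}$ in part of the range. They also treat rough coefficients and some endpoints. On the critical line $s_1=s_2$, their main theorem reaches $q=2+\frac{4d}{d^2-1}$. Theorem \ref{t:wave} shows that this exponent is valid on that line precisely when $q\ge2+\frac{8d}{(d-1)(3d+1)}$. The usual local smoothing estimates have the larger norm $\|h\|_{L^p}$ on the right, which is not enough for our application.

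\section{Overview and organisation}

\subsection*{Section \ref{s:pre}} This contains notation, kernel bounds, the results we quote, and a form of Wolff's two-ends reduction \cite{WolffK} which applies to oscillatory operators.

\subsection*{Section \ref{s:wave}} We prove the estimate in Theorem \ref{t:wave}. The plan of combining refined decoupling \cite{GIOW} with a two-ends incidence bound is due to Wang and Wu \cite{WW}, and was applied to the wave equation by Gan, He, Li and Wu \cite{GHLW}. We use refined decoupling in a weighted $L^2$ form modelled on Carbery, Iliopoulou and Wang \cite{CIW}. The new ingredient is the bilinear Kakeya estimate in Proposition \ref{p:kakeya}. For $d\le4$ it is proved together with Theorem \ref{t:wave} by a bootstrap, using the high--low method (see \cite{GSW}).

\subsection*{Section \ref{s:local}} We obtain sharp bounds for the frequency localised pieces of $\rho$. For $p<2$ the difficulty lies at large times, where we use a variant of the hairbrush argument of \cite{WolffK}.

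\subsection*{Section \ref{s:proof}} We sum the pieces, and give the examples which show that both theorems are sharp.

\section{Notation and preliminaries}\label{s:pre}

\subsection{Notation}
Throughout, $n=d-1$ and $(a,b,c)=(\frac1p,\frac1q,\frac1r)$. We write $A\lessapprox B$ if $A\lesssim_\eps\lambda^\eps B$ for every $\eps>0$. When a unit vector is understood, $y^\perp$ is the component of $y$ orthogonal to it. The operators $P_j$ are the Littlewood--Paley projections to $|\xi|\sim2^j$ in the spatial variable.

Fix $N=10d$. For $\lambda\ge1$ and $\omega\in\Sp$, let
\[
\Lambda_{\lambda,\omega}(y)=1+\lambda|y\cdot\omega|+\lambda|y|^2,\qquad w_{\lambda,\omega}=\lambda^{\frac{n+2}2}\Lambda_{\lambda,\omega}^{-N}.
\]
The subscript $\lambda$ is often omitted. Then $\|w_\omega\|_1\sim1$, $w_\omega*w_\omega\lesssim w_\omega$, and
\begin{equation}\label{e:slow}
\Lambda_\omega(y+y')\le2\Lambda_\omega(y)\Lambda_\omega(y'),\qquad \Lambda_{\omega'}(y+t\omega')\sim\Lambda_\omega(y+t\omega),
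\end{equation}
the latter when $|\omega-\omega'|\lesssim\lambda^{-1/2}$ and $|t|\lesssim1$.

Given $\phi\in C_c^\infty(0,\infty)$, set $\Pi_\omega=\chi_\omega(D)\phi(|D|/\lambda)$. The symbol of $\Pi_\omega$ is adapted to a box of size $\lambda\times\lambda^{1/2}\times\dots\times\lambda^{1/2}$. On its support, $|\xi|-\xi\cdot\omega$ is bounded and smooth at the same scales. Hence, for every $N'$, the kernel of $U(t)\Pi_\omega$ is
\begin{equation}\label{e:kernel}
O\Big((1+|t|)^{C_{N'}}\lambda^{\frac{n+2}2}\Lambda_\omega(x-t\omega)^{-N'}\Big).
\end{equation}

\subsection{Preliminary observations}
Since $\widehat{\rho f}(\xi,\tau)=2\pi\int\delta(\tau+v\cdot\xi)\widehat f(\xi,v)\dd\sigma(v)$, we have
\begin{equation}\label{e:symbol}
\mathcal Tf:=D_+^{\beta_+}D_-^{\beta_-}\rho f=\rho(M_v(D)f),\quad M_v(\xi)=(|\xi|+|\xi\cdot v|)^{\beta_+-\beta_-}|\xi^\perp|^{2\beta_-}.
\end{equation}
We read \eqref{e:main} as an a priori estimate for the dense class of $f\in L^p$ with $\widehat f$ supported in a compact subset of $\{(\xi,v):\xi^\perp\ne0\}$. The corner of $M_v$ at $\xi\cdot v=0$ is harmless, because a smooth compactly supported function of $(|\xi\cdot v|,\xi^\perp)$ has an integrable Fourier transform.

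\begin{lemma}\label{l:twotimes}
Let $h_1,h_2\ge0$, $\ell=|t_1-t_2|>0$ and $k_\ell(y)=\int w_v(y-\ell v)\dd\sigma(v)$. Then
\begin{equation}\label{e:twotimes}
\iint\prod_{i=1}^2(h_i*w_v)(x+t_iv)\dd x\dd\sigma(v)\lesssim\langle h_1*k_\ell,h_2\rangle
\end{equation}
and
\begin{equation}\label{e:k1}
k_\ell(y)\lesssim\lambda\ell^{-n}\Big(1+\frac{\lambda}{1+\ell}\big||y|^2-\ell^2\big|\Big)^{-2}.
\end{equation}
If $n\ge2$ and $\ell\le1$, then also $k_\ell\lesssim\lambda\ell^{1-n}$.
\end{lemma}

\begin{proof}
The first claim follows from $w_v*w_v\lesssim w_v$. For \eqref{e:k1}, put $y'=y-\ell v$, note that $|y|^2-\ell^2=2\ell\,y'\cdot v+|y'|^2$, and use $\int(1+\lambda|y-\ell v|^2)^{2-N}\dd\sigma(v)\lesssim(\lambda^{1/2}\ell)^{-n}$.

For the last claim it is enough to show that the set of $v$ with $|y\cdot v-\ell|\le\delta$ and $|y-\ell v|\le\delta^{1/2}$ has measure $O(\delta^{n/2}\ell^{1-n})$, and to sum over $\delta=2^j/\lambda$. This is trivial if $\delta\ge\ell/2$. Otherwise we may assume $|y|\ge\ell/2$. The angle $\alpha$ between $v$ and $y$ then satisfies $\sin\alpha\lesssim\delta^{1/2}/\ell$, and $\cos\alpha$ is confined to an interval of length $O(\delta/\ell)$. Since $\cos\alpha$ has density $C\sin^{n-2}\alpha$, the bound follows.
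\end{proof}

Next is the two-ends reduction. Consider an operator $Sg=\int S_tg(\cdot,t)\dd t$, where each $S_t$ is linear, and write $\|g\|=\|g\|_{L^{q'}_tL^{r'}_x}$. Let $A(L)$ be the best constant in $\|Sg\|_{p'}\le A\|g\|$ for $g$ supported in a time interval of length $L$. Let $B_K(L)$ be the best constant in
\begin{equation}\label{e:bil}
\big\||Sg_1Sg_2|^{1/2}\big\|_{p'}\le B\|g_1\|^{1/2}\|g_2\|^{1/2}
\end{equation}
for $g_1,g_2$ supported in two subintervals of such an interval, at distance at least $L/K$ from each other.

\begin{lemma}\label{l:ends}
If $1<p\le q$ and $K\in3\mathbb N$, then
\[
A(L)\le\big(1+(3/K)^{1/q'}\big)A(2L/3)+B_K(L).
\]
\end{lemma}

\begin{proof}
Cut the interval into $K$ equal parts. On one of the parts in the middle third, the restriction $g_0$ of $g$ has $\|g_0\|\le(3/K)^{1/q'}\|g\|$. Let $g_1,g_2$ be the restrictions of $g$ to the two sides of that part. Then
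\[
|Sg|\le|Sg_0|+\big(|Sg_1|^{p'}+|Sg_2|^{p'}\big)^{1/p'}+|Sg_1Sg_2|^{1/2}.
\]
Take $L^{p'}$ norms, and note that $\|g_1\|^{p'}+\|g_2\|^{p'}\le\|g\|^{p'}$ since $q'\le p'$.
\end{proof}

\subsection{Known results}
Besides the dispersive estimate for $U(t)$ and standard interpolation and Littlewood--Paley theory, we use the following theorems. Let $p_c=\frac{2(n+2)}n$.

\emph{Decoupling} \cite[Theorem 1.2]{BD}. Let $\theta$ range over boundedly overlapping caps of radius $\sim\delta$, and let $\widehat{g_\theta}$ be supported where $|\xi|\sim\lambda$, $\xi/|\xi|\in\theta$ and $|\tau+|\xi||\lesssim\lambda\delta^2$. Then
\begin{equation}\label{e:BD}
\Big\|\sum_\theta g_\theta\Big\|_{L^{p_c}(\R^{d+1})}\lesssim_\eps\delta^{-\eps}\Big(\sum_\theta\|g_\theta\|_{L^{p_c}}^2\Big)^{1/2}.
\end{equation}

\emph{Wolff's circular maximal theorem} \cite{WolffC}. Let $\mathcal M_\delta F(t)$ be the supremum of the averages of $|F|$ over $\delta$-neighbourhoods of circles of radius $t$ in $\R^2$. Then $\|\mathcal M_\delta F\|_{L^3([1,2])}\lesssim_\eps\delta^{-\eps}\|F\|_{L^3}$.

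\emph{Spherical means} \cite{Str}. Convolution with $\sigma$ maps $L^{\frac{d+1}d}(\R^d)$ to $L^{d+1}(\R^d)$.

\section{Proof of Theorem \ref{t:wave}}\label{s:wave}

Sharpness is proved in Section \ref{ss:nec}. Here we prove the estimate.

\subsection{Reduction to a single triple}
Consider the operator
\[
\mathcal U_\lambda(h_\omega)=\mathbf 1_{[0,1]}(t)\sum_{\omega\in\Omega_\lambda}U(t)\Pi_\omega h_\omega .
\]
Let $\mathfrak s(a,b,c)$ be the infimum of those $s$ such that, for every $\phi$, its norm from $\ell^p(L^p)$ to $\lqr$ is $O_\phi(\lambda^s)$. It suffices to show $\mathfrak s\le s^*$ on the pyramid $0\le b,c\le a\le\frac12$. By interpolation $\mathfrak s$ is convex, so we need only check the vertices of the three polytopes on which $s^*$ is affine.

Away from the base $a=\frac12$, such a vertex is the apex, a point on an edge where two of the $s_i$ share the maximum, or a boundary point where $s_1=s_2=s_3$. These points are $(0,0,0)$, $(\frac1{p_c},\frac1{p_c},\frac1{p_c})$, the point $(\frac13,\frac13,0)$ if $n=1$, and
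\[
V=\frac n{2\Delta}(3n+4,\,3n+4,\,3n+2),\qquad \Delta=3n^2+6n+4 .
\]

On the base we use the dispersive estimate
\[
\|U(t)\phi(|D|/\lambda)\|_{L^{r'}\to L^r}\lesssim\lambda^{d(1-2c)}(1+\lambda|t|)^{-n(\frac12-c)}.
\]
A $TT^*$ argument and Young's inequality on $[-1,1]$ give $\mathfrak s\le\max\{s_1,s_2\}$. At the apex we use \eqref{e:kernel} and the triangle inequality. At $p=q=r=p_c$ we multiply by a Schwartz function of $t$ with compact Fourier support, and use \eqref{e:BD}, \eqref{e:kernel} and H\"older's inequality.

Now let $n=1$. Put $F_\omega=(|h_\omega|*w_\omega)(\cdot+\omega)$ and $F=\max_\omega F_\omega$. By \eqref{e:kernel} and \eqref{e:slow}, we have $|U(t)\Pi_\omega h_\omega(x)|\lesssim F(x-t'\nu)$ whenever $t\in[0,1]$, $|\nu-\omega|\le\lambda^{-1/2}$ and $|t'-t-1|\le\lambda^{-1}$. Averaging in $(t',\nu)$ and summing in $\omega$ gives
\[
|\mathcal U_\lambda(h_\omega)(x,t)|\lesssim\lambda^{1/2}\mathcal M_{1/\lambda}F(t+1).
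\]
As $\|F\|_3^3\lesssim\sum\|h_\omega\|_3^3$, Wolff's theorem yields $\mathfrak s(\frac13,\frac13,0)\le\frac12=s^*$.

Only $V$ remains. For the rest of this section $(a,b,c)=V$, so that $q=p$ and $s_1=s_2=s_3=s^*$. Let
\[
\eta=\max\{0,\mathfrak s(V)-s^*\}<\infty .
\]
We shall prove that $\eta\le\frac{\eta}{n+2}$, and hence that $\eta=0$. Define $1<Q<P$ by $\frac1P=\frac{(n+2)^2}\Delta$ and $\frac1Q=\frac{2(n+1)(n+2)}\Delta$. Then
\begin{equation}\label{e:PQ}
\frac1{p'}=\frac12+\frac1{(n+2)P},\qquad\frac1{r'}=\frac12+\frac1{(n+2)Q}.
\end{equation}
For $H\ge0$ on $\R^d\times[0,1]$, let
\[
X_\lambda H(x,\omega)=\int_0^1\big(H(\cdot,t)*w_{\lambda,\omega}\big)(x+t\omega)\dd t .
\]

\subsection{Weighted decoupling}
The next two lemmas are versions of the results of \cite{GIOW} and \cite{CIW}. We prove them in the form that we need.

\begin{lemma}\label{l:refined}
Let $\widehat{g_\omega}$ be supported where $|\xi|\sim\lambda$, $\xi\in\operatorname{supp}\chi_\omega$ and $|\tau+|\xi||\le1$. Let $u_\omega>0$ satisfy $u_\omega(x+y,t+s)\lesssim\Lambda_\omega(y-s\omega)^{3N}u_\omega(x,t)$. Then
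\[
\int_{\R^{d+1}}\Big|\sum_\omega g_\omega\Big|^{p_c}\Big(\sum_\omega u_\omega\Big)^{1-\frac{p_c}2}\lessapprox\sum_\omega\int_{\R^{d+1}}|g_\omega|^{p_c}u_\omega^{1-\frac{p_c}2}.
\]
\end{lemma}

\begin{proof}
We use H\"older's inequality in the form
\begin{equation}\label{e:holder}
\Big(\sum\alpha_i^2\Big)^{\frac{p_c}2}\Big(\sum u_i\Big)^{1-\frac{p_c}2}\le\sum\alpha_i^{p_c}u_i^{1-\frac{p_c}2}.
\end{equation}
Fix a large integer $m$, and let $K$ be the power of two with $K^m\le\lambda^{1/2}<(2K)^m$. Replace $u_\omega$ by
\[
\sup_{y,s}\,u_\omega(x+y,t+s)\Lambda_\omega(K^{-2}(y-s\omega))^{-3N},
\]
which lies between $u_\omega$ and $CK^{12N}u_\omega$. At the cost of a single factor $K^{C_d}$, we may thus assume
\begin{equation}\label{e:fat}
u_\omega(x+y,t+s)\lesssim\Lambda_\omega(K^{-2}(y-s\omega))^{3N}u_\omega(x,t).
\end{equation}

A \emph{cluster of size $\delta$} is a nonempty intersection $\theta$ of $\Omega_\lambda$ with a dyadic cube of side $\delta$. Write $g_\theta$ and $u_\theta$ for the sums over $\omega\in\theta$, and $J(\theta)=\int|g_\theta|^{p_c}u_\theta^{1-p_c/2}$. We claim that if $\theta$ has size $\delta=K^{-j}$ with $0\le j<m$, then
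\[
J(\theta)\lessapprox\sum_{\theta'}J(\theta'),
\]
where $\theta'$ runs over the clusters of size $\delta/K$ in $\theta$.

To see this, fix $\omega_0\in\theta$ and tile $\R^{d+1}$ by translates $B$ of
\[
B_0=K^2\big\{(y,s):|y\cdot\omega_0-s|\le\lambda^{-1},\ |y^\perp|\le(\lambda\delta)^{-1},\ |s|\le(\lambda\delta^2)^{-1}\big\}.
\]
For $\omega\in\theta$, $R\ge1$ and $(y,s)\in RB_0$ we have $\Lambda_\omega(K^{-2}(y-s\omega))\lesssim R^2$. By \eqref{e:fat}, $u_\omega$ therefore varies by a factor $O(R^{6N})$ between the centre $z_B$ of $B$ and any point of $RB$.

Let $\zeta_B$ be a Schwartz function adapted to $B$, with $|\zeta_B|\ge1$ on $B$, and with Fourier support in a small multiple of
\[
K^{-2}\big\{|\xi\cdot\omega_0|\le\lambda,\ |\xi^\perp|\le\lambda\delta,\ |\tau+\xi\cdot\omega_0|\le\lambda\delta^2\big\}.
\]
Multiplication by $\zeta_B$ changes $\tau+|\xi|$ by $O(\lambda\delta^2K^{-2})$, and $\xi/|\xi|$ by $O(\delta K^{-2})$, on the Fourier support of $g_\theta$. So \eqref{e:BD} applies at scale $\delta/K$ to the functions $\zeta_Bg_{\theta'}$. Together with \eqref{e:holder} it gives
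\[
\int_B|g_\theta|^{p_c}u_\theta^{1-\frac{p_c}2}\lessapprox u_\theta(z_B)^{1-\frac{p_c}2}\Big(\sum_{\theta'}\|\zeta_Bg_{\theta'}\|_{p_c}^2\Big)^{\frac{p_c}2}\le\sum_{\theta'}u_{\theta'}(z_B)^{1-\frac{p_c}2}\|\zeta_Bg_{\theta'}\|_{p_c}^{p_c}.
\]
The rapid decay of $\zeta_B$ absorbs the variation of $u_{\theta'}$, and summing in $B$ proves the claim.

There are $O(1)$ clusters of size $1$, and each cluster of size $K^{-m}$ has $O_m(1)$ elements. These two ends are handled by applying \eqref{e:holder} pointwise. Using the claim $m$ times in between proves the lemma with constant $C_{m,\eps}\lambda^\eps K^{C_d}$. Since $m$ is arbitrary, this suffices.
\end{proof}

\begin{lemma}\label{l:weighted}
If $H\ge0$ is a nonzero function in $L^P_tL^Q_x$, then
\[
\int|\mathcal U_\lambda(h_\omega)|^2H^{\frac2{n+2}}\dd x\dd t\lessapprox\sum_\omega\int|h_\omega(x)|^2X_\lambda H(x,\omega)^{\frac2{n+2}}\dd x .
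\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $E$, and note that $\frac2{n+2}=1-\frac2{p_c}$. Discard any $h_\omega$ which vanish. Let $g_\omega=\zeta(t)U(t)\Pi_\omega h_\omega$, where $\widehat\zeta\in C_c^\infty(-1,1)$ and $|\zeta|\ge1$ on $[0,1]$. Set
\[
X_\omega=X_\lambda H(\cdot,\omega),\quad G_\omega=|h_\omega|^2*(w_\omega\Lambda_\omega^{-N}),\quad u_\omega(x,t)=(G_\omega X_\omega^{-2/p_c})(x-t\omega).
\]
By \eqref{e:slow} we have $X_\omega(x+y)\lesssim\Lambda_\omega(y)^NX_\omega(x)$, and likewise for $G_\omega$ with exponent $2N$. Thus Lemma \ref{l:refined} applies, and $\sum_\omega\int G_\omega X_\omega^{2/(n+2)}\lesssim E$.

By \eqref{e:kernel}, $|g_\omega|^2\lesssim(1+|t|)^{-2}G_\omega(x-t\omega)$. Hence $\sum_\omega\int|g_\omega|^{p_c}u_\omega^{1-p_c/2}\lesssim E$. Moreover $u_\omega(\cdot,0)\lesssim u_\omega(\cdot,0)*w_\omega$, so
\[
\sum_\omega\int u_\omega H\dd x\dd t\lesssim\sum_\omega\int u_\omega(x,0)X_\omega(x)\dd x\lesssim E .
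\]
With $g=\sum g_\omega$ and $u=\sum u_\omega$, H\"older's inequality now gives
\[
\int|g|^2H^{\frac2{n+2}}\le\Big(\int|g|^{p_c}u^{1-\frac{p_c}2}\Big)^{\frac2{p_c}}\Big(\int uH\Big)^{\frac2{n+2}}\lessapprox E.\qedhere
\]
\end{proof}

\subsection{A bilinear Kakeya estimate}

\begin{proposition}\label{p:kakeya}
Let $\kappa>0$, and let $H_1,H_2\ge0$ have time supports in $[0,1]$ at distance at least $\kappa$. Then, with constants depending on $\kappa$,
\begin{equation}\label{e:kakeya}
\big\|(X_\lambda H_1X_\lambda H_2)^{1/2}\big\|_{L^P(\R^d\times\Sp)}\lessapprox\lambda^\eta\|H_1\|_{L^P_tL^Q_x}^{1/2}\|H_2\|_{L^P_tL^Q_x}^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof when $n\ge4$]
In this case $P>2$. For $\kappa\le\ell\le1$, \eqref{e:k1} dominates $k_\ell$ by a superposition of spherical measures. The estimate for spherical means therefore bounds \eqref{e:twotimes} by $C_\kappa\prod_i\|h_i\|_{(d+1)/d}$. Interpolate with the trivial $L^\infty\times L^\infty\to L^\infty$ bound. Since $\frac1Q=\frac2P\cdot\frac d{d+1}$, we get
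\[
\Big\|\prod_i(h_i*w_v)(x+t_iv)\Big\|_{P/2}\lesssim\prod_i\|h_i\|_Q .
\]
Minkowski's inequality in $(t_1,t_2)$ and H\"older's inequality finish the proof.
\end{proof}

\begin{proof}[Proof when $n\le3$]
Now $P<2$. Normalise $H_1$ and $H_2$ in $L^P_tL^Q_x$. Take a radial $\psi\ge0$ with $\widehat\psi\in C_c^\infty$ and $\psi\ge1$ on $\{|y|\le2\}$. For any $\lambda>0$ let
\[
\psi_{\lambda,\omega}(y)=\lambda^{\frac{n+2}2}\psi\big(\lambda(y\cdot\omega)\omega+\lambda^{1/2}y^\perp\big),
\]
and define $\widetilde X_\lambda$ like $X_\lambda$, with $\psi_{\lambda,\omega}$ in place of $w_{\lambda,\omega}$. Let $\mathcal A(\lambda)$ be the supremum of $\|(\widetilde X_\mu H_1\widetilde X_\mu H_2)^{1/2}\|_P$ over $0<\mu\le\lambda$ and all admissible $H_1,H_2$. It is finite by Young's inequality.

Considering the least $j$ for which $\Lambda_{\lambda,\omega}(y_1)$ and $\Lambda_{\lambda,\omega}(y_2)$ are both at most $2^j$, we see that
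\[
w_{\lambda,\omega}(y_1)w_{\lambda,\omega}(y_2)\lesssim\sum_{j\ge0}4^{-j}\psi_{2^{-j}\lambda,\omega}(y_1)\psi_{2^{-j}\lambda,\omega}(y_2).
\]
So the left-hand side of \eqref{e:kakeya} is $O(\mathcal A(\lambda))$. We shall show that, for every $M\ge2$,
\begin{equation}\label{e:rec}
\mathcal A(\lambda)\le C\mathcal A(\lambda/M)+C_{M,\eps}\lambda^{\eta+\eps}\qquad(\lambda\ge1),
\end{equation}
with $C$ independent of $M$. Choosing $M^\eps\ge2C$ and iterating then proves the proposition.

It suffices to bound $\|(\widetilde X_\lambda H_1\widetilde X_\lambda H_2)^{1/2}\|_P$ by the right-hand side of \eqref{e:rec} when $\lambda\ge M^2$. Put $\mu=\lambda/M\ge\lambda^{1/2}$. Let $\zeta\in C_c^\infty(\R)$ be real, even and equal to $1$ on $[-1,1]$. Split $\psi_{\lambda,\omega}=\psi^{\rm lo}_\omega+\psi^{\rm hi}_\omega$, where $\psi^{\rm lo}_\omega=\zeta(\omega\cdot D/\mu)\psi_{\lambda,\omega}$, and accordingly $\widetilde X_\lambda=X^{\rm lo}+X^{\rm hi}$. According as $|X^{\rm lo}H_i|$ exceeds $\frac12\widetilde X_\lambda H_i$ or not, we have
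\[
\widetilde X_\lambda H_1\widetilde X_\lambda H_2\le4|X^{\rm hi}H_1X^{\rm hi}H_2|+2|X^{\rm lo}H_1|\widetilde X_\lambda H_2+2|X^{\rm lo}H_2|\widetilde X_\lambda H_1 .
\]

\emph{The high term.} Let $V'=(1-\frac1P,1-\frac1P,1-\frac1Q)$. For $n=1,2,3$, let $W$ be $(\frac13,\frac13,0)$, $(\frac12,\frac12,0)$, $(\frac12,\frac12,\frac16)$ respectively. The points $W,V',V$ all lie on the line $b=a$, $(n+2)a+nc=n$. They occur in this order, since the last coordinate of $V'$ is $\frac1{13},\frac17,\frac9{49}$ and that of $V$ is $\frac5{26},\frac27,\frac{33}{98}$. We have already shown $\mathfrak s(W)\le s_1(W)$, so convexity gives
\begin{equation}\label{e:Vprime}
\mathfrak s(V')\le s_1(V')+\eta=\frac n{2P}+\eta .
\end{equation}

The Fourier transform of $\psi_\omega^{\rm hi}$ is supported where $\lambda/M\le|\xi\cdot\omega|\lesssim\lambda$ and $|\xi^\perp|\lesssim\lambda^{1/2}$. By complex conjugation it is enough to treat its part $m_\omega$ on $\xi\cdot\omega>0$. This contributes
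\[
\int m_\omega(D)e^{it\omega\cdot D}H(\cdot,t)\dd t=\sum_{k\ge0}\frac{i^k}{k!}\,m_\omega(D)(\omega\cdot D-|D|)^k\int U(-t)\,t^kH(\cdot,t)\dd t
\]
to $X^{\rm hi}H(\cdot,\omega)$. The multiplier $m_\omega(\xi)(\omega\cdot\xi-|\xi|)^k$ has a kernel of $L^1$ norm at most $C_M^{k+1}$. For a suitable $\phi$ depending on $M$, it is unchanged on composition with $\sum\Pi_\nu$, the sum being over $\nu\in\Omega_\lambda$ with $|\nu-\omega|\le C_M\lambda^{-1/2}$. Integrating in $\omega$ and using \eqref{e:Vprime} in dual form, we obtain
\[
\|X^{\rm hi}H_i\|_P\lesssim_M\lambda^{-\frac n{2P}}\sup_k\|\mathcal U_\lambda^*(t^kH_i)\|_{\ell^P(L^P)}\lesssim_{M,\eps}\lambda^{\eta+\eps}.
\]

\emph{The low terms.} Since $\lambda^{1/2}\le\mu\le\lambda$, we have, uniformly in $M$,
\begin{align*}
|\psi^{\rm lo}_\omega(y)|&\lesssim\mu\lambda^{n/2}\,\Lambda_{\mu,\omega}(y)^{-N}(1+\lambda^{1/2}|y|)^{-N},\\
\psi_{\lambda,\omega}(y)&\lesssim w_{\lambda,\omega}(y)\,\Lambda_{\mu,\omega}(y)^{-N}(1+\lambda^{1/2}|y|)^{-N}.
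\end{align*}
Let $\mathcal B(x,\omega)$ be the set of $(x',\omega')$ with $|\omega'-\omega|\le\mu^{-1/2}$ and $\Lambda_{\mu,\omega}(x'-x)\le2$. Its measure is independent of $(x,\omega)$ and comparable to $\mu^{-n-1}$.

Fix $y_1,y_2$ and $t_1,t_2\in[0,1]$ with $|t_1-t_2|\ge\kappa$, and put $z_i=x+t_i\omega-y_i$ and $z_i'=x'+t_i\omega'-y_i$. On $\mathcal B(x,\omega)$, \eqref{e:slow} gives $\Lambda_{\mu,\omega'}(z_i')\sim\Lambda_{\mu,\omega}(z_i)$, and so
\[
|\psi^{\rm lo}_{\omega'}(z_1')|\psi_{\lambda,\omega'}(z_2')\lesssim\frac{\mu\lambda^{n/2}\,w_{\lambda,\omega'}(z_2')}{(1+\lambda^{1/2}|(t_1-t_2)\omega'-y_1+y_2|)^N}\prod_{i=1}^2\Lambda_{\mu,\omega}(z_i)^{-N}.
\]
Integrating first in $x'$ and then in $\omega'$, we find that the fraction has integral $O_\kappa(\mu)$. Hence the average of the left-hand side over $\mathcal B(x,\omega)$ is $O(w_{\mu,\omega}(z_1)w_{\mu,\omega}(z_2))$. It follows that the average of $|X^{\rm lo}H_1|\widetilde X_\lambda H_2$ over $\mathcal B(x,\omega)$ is $O((X_\mu H_1X_\mu H_2)(x,\omega))$. As $P/2\le1$, Fubini's theorem and Jensen's inequality give
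\[
\int\big(|X^{\rm lo}H_1|\widetilde X_\lambda H_2\big)^{P/2}\lesssim\int(X_\mu H_1X_\mu H_2)^{P/2}\lesssim\mathcal A(\mu)^P .
\]
The other low term is symmetric, and \eqref{e:rec} follows.
\end{proof}

\subsection{Closing the bootstrap}
Let $S=\mathcal U_\lambda^*$, so that $Sg(\cdot,\omega)=\Pi_\omega\int_0^1U(-t)g(\cdot,t)\dd t$; we may take $\phi$ real. Suppose $\|g\|_{L^{p'}_tL^{r'}_x}=1$, and put
\[
H(x,t)=\bigg(\frac{|g(x,t)|}{\|g(\cdot,t)\|_{r'}}\bigg)^{r'/Q}\|g(\cdot,t)\|_{r'}^{p'/P}.
\]
Then $\|H\|_{L^P_tL^Q_x}=1$, and by \eqref{e:PQ} we have $g=g_0H^{1/(n+2)}$ with $\|g_0\|_2=1$. The dual of Lemma \ref{l:weighted} therefore says that
\[
Sg=G\cdot(X_\lambda H)^{\frac1{n+2}},\qquad\text{where }\|G\|_{\ell^2(L^2)}\lessapprox1 .
\]

Apply this to normalised $g_1,g_2$ whose time supports are $\kappa$-separated. By \eqref{e:slow}, a sum over $\Omega_\lambda$ of $(X_\lambda H_1X_\lambda H_2)^{P/2}$ is comparable to $\lambda^{n/2}$ times the integral over $\Sp$. So H\"older's inequality, \eqref{e:PQ} and Proposition \ref{p:kakeya} give
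\begin{equation}\label{e:wavebil}
\big\||Sg_1Sg_2|^{1/2}\big\|_{\ell^{p'}(L^{p'})}\lessapprox\big(\lambda^{\frac n{2P}+\eta}\big)^{\frac1{n+2}}=\lambda^{s^*+\frac\eta{n+2}}.
\end{equation}

Write $A_\lambda(L)$ for the constant $A(L)$ of this operator, and let $M=(3/2)^m$. Use Lemma \ref{l:ends} $m$ times, with $K$ large in terms of $m$. By \eqref{e:wavebil},
\begin{equation}\label{e:waverec}
A_\lambda(1)\le2A_\lambda(1/M)+C_{M,\eps}\lambda^{s^*+\frac\eta{n+2}+\eps}.
\end{equation}

To estimate $A_\lambda(1/M)$ for $\lambda\ge M$, we may move the time interval to $[0,1/M]$. Indeed, for $|t|\le1$, $U(t)$ is uniformly bounded on $L^{p'}$ functions in the range of $\Pi_\omega$. Next, for any $F$,
\[
\bigg(\sum_{\omega\in\Omega_\lambda}\|\Pi_\omega F\|_{p'}^{p'}\bigg)^{1/p'}\lesssim M^{\frac n2(1-2a)}\|\phi(|D|/\lambda)F\|_{\lambda/M,p'}.
\]
This holds because the map from the coarse pieces to the fine pieces has norm $O(M^{n/2})$ on $\ell^1(L^1)$ and $O(1)$ on $\ell^2(L^2)$. Finally, dilating space and time by $M$ produces a factor $M^{da-b-dc}$. Altogether
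\[
A_\lambda(1/M)\le CM^{s_2}A_{\lambda/M}(1)=CM^{s^*}A_{\lambda/M}(1),
\]
with $C$ independent of $M$. Insert this in \eqref{e:waverec}, choose $M^\eps\ge4C$ and iterate. We obtain $\mathfrak s(V)\le s^*+\frac\eta{n+2}$, so $\eta=0$. \qed

\section{Frequency localised estimates}\label{s:local}

Fix a real $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac14,4]$. For $\lambda\ge1$ let
\[
T_\lambda f=\rho(m_{\lambda,v}(D)f),\qquad m_{\lambda,v}(\xi)=\chi(|\xi|/\lambda)\chi(|\xi^\perp|/\lambda^{1/2}).
\]
This is the part of $\rho$ on which $D_+\sim\lambda$ and $D_-\sim1$. The kernel of $m_{\lambda,v}(D)$ is $O(w_v)$.

\begin{proposition}\label{p:local}
Suppose that $2\le p\le q,r\le\infty$, or that $1<p<2$, $p\le r<\infty$ and $q_*<q<\infty$. Then
\begin{equation}\label{e:local}
\|T_\lambda f\|_{\lqr}\lessapprox\lambda^{-\beta_+^*}\|f\|_p .
\end{equation}
\end{proposition}

We begin with an $L^2$ bound. If $f$ has velocity support in a set of diameter $\delta$, then
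\begin{equation}\label{e:L2}
\|T_\lambda f\|_2^2\lesssim\lambda^{-1/2}\min\{\delta,\lambda^{-1/2}\}^{n-1}\|f\|_2^2 .
\end{equation}
Indeed, where $m_{\lambda,v}(\xi)\ne0$, the slice $\{v:\tau+v\cdot\xi=0\}$ is an $(n-1)$-sphere of radius $\sim\lambda^{-1/2}$, and the spherical gradient of $v\cdot\xi$ has length $|\xi^\perp|\sim\lambda^{1/2}$. So \eqref{e:L2} follows by applying the Cauchy--Schwarz inequality to the formula for $\widehat{\rho f}$, as in \cite[Section 6.1]{BBGL}.

\subsection{The case $p\ge2$}\label{ss:large}
For large $\lambda$, the multiplier $m_{\lambda,v}$ splits into two parts according to the sign of $\xi\cdot v$. Complex conjugation interchanges them, so we keep only the positive part. For bounded $\lambda$ no splitting is needed. In either case the Fourier transform of $g=T_\lambda f$ is supported where $|\tau+|\xi||\lesssim1$.

We claim that
\begin{equation}\label{e:sectors}
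\Big(\int\|g(\cdot,t)\|_{\lambda,p}^p\dd t\Big)^{1/p}\lesssim\lambda^{-\frac n2(1-a)}\|f\|_p .
\end{equation}
For $p=2$ this is \eqref{e:L2}. For $p=\infty$ it holds because only velocities within $O(\lambda^{-1/2})$ of $\omega$ contribute to $\chi_\omega(D)g$. The other cases follow by interpolation.

As $U(-t)g(\cdot,t)$ has bounded frequency in $t$, there is a Schwartz function $\zeta$ with $g(\cdot,t)=\int\zeta(t-s)U(t-s)g(\cdot,s)\dd s$. By Theorem \ref{t:wave} and \eqref{e:kernel}, for each $l\in\mathbb Z$,
\[
\|g\|_{L^q_t([l,l+1];L^r_x)}\lessapprox\lambda^{s^*}\int(1+|l-s|)^{-2}\|g(\cdot,s)\|_{\lambda,p}\dd s .
\]
Take the $\ell^q$ norm in $l$, and use $q\ge p$ and \eqref{e:sectors}. Since $\gamma_i=\frac n2(1-a)-s_i$ for $i=1,2,3$, we obtain \eqref{e:local}.

\subsection{The case $p<2$: short times}
Put $u=1-a$ and $z=a-c$, so that $\gamma_1=\frac n2u-\frac{n+2}2z$. We use the notation of Lemma \ref{l:ends} for $S=T_\lambda^*$, that is,
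\[
S_th(x,v)=(m_{\lambda,v}(D)h)(x+tv),\qquad|S_th(x,v)|\lesssim(|h|*w_v)(x+tv).
\]
By Young's inequality,
\begin{equation}\label{e:young}
\|S_t\|_{L^{r'}\to L^{p'}}\lesssim\lambda^{\frac{n+2}2(a-c)}\qquad(1\le p\le r\le\infty).
\end{equation}

\begin{lemma}\label{l:short}
If $\frac12\le a\le1$ and $0\le b,c\le a$, then $A(1)\lessapprox\lambda^{-\beta_+^*}$.
\end{lemma}

\begin{proof}
The face $a=\frac12$ was treated above, and the face $a=1$ follows from \eqref{e:young}. In the present range $\gamma_3\ge\gamma_1$. For $i=1,2,4$ we have $\gamma_i=b+dc-da+\frac n2-e_i$, where
\[
e_1=b+\frac{nc}2,\qquad e_2=\frac{nu}2,\qquad e_4=\frac{(n-1)u+b}2 .
\]
Again we need only check the vertices of the polytopes on which $\beta_+^*$ is affine. The line $e_1=e_2=e_4$ is given by $b=u$, $c=\frac{n-2}nu$, and contains no vertex with $\frac12<a<1$. On the four edges $b,c\in\{0,a\}$, two of the $e_i$ share the maximum for such $a$ only if $n\ge3$ and
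\[
(a,b,c)=\big(1-\tfrac1n,1-\tfrac1n,0\big).
\]

Consider this point, and let $\ell=|t_1-t_2|\le1$. Lemma \ref{l:twotimes} bounds $S_{t_1}h_1S_{t_2}h_2$ in $L^1$, and \eqref{e:young} bounds it in $L^\infty$. For $h_1,h_2$ normalised in $L^1$, this gives
\[
\big\||S_{t_1}h_1S_{t_2}h_2|^{1/2}\big\|_{p'}\lesssim(\lambda\ell^{1-n})^u\lambda^{\frac{n+2}2(1-2u)}=\lambda^{-\gamma_1}\ell^{-b}.
\]
By Minkowski's and H\"older's inequalities, $B_K(L)\lesssim_K\lambda^{-\gamma_1}$ for $L\le1$. Also, \eqref{e:young} gives $A(1/\lambda)\lesssim\lambda^{\frac{n+2}2a-b}\le\lambda^{-\gamma_1}$. Now apply Lemma \ref{l:ends} $O(\log2\lambda)$ times, with $K$ large in terms of $\eps$.
\end{proof}

\subsection{The case $p<2$: long times}
In this subsection $L\ge1$, and $g_1,g_2$ are supported in time intervals $I_1,I_2$ of length at most $L$ and at distance at least $L$. Let $B(L)$ be the best constant in \eqref{e:bil} for such functions. The next lemma exploits the essential disjointness of the light rays which meet a given light ray, a fact also used in \cite{GHLW}.

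\begin{lemma}\label{l:brush}
Let $n\ge2$ and $\vartheta=\frac{n-1}{n+1}$. For every $\mu>0$,
\[
\int_{\{|Sg_2|\ge\mu\}}|Sg_1|^2\lesssim\lambda^{-\frac1{n+1}}\bigg(\frac{\|g_2\|_1}{\mu L^n}\bigg)^\vartheta\|g_1\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be supported in $\{|Sg_2|\ge\mu\}$. By duality and optimisation in $\delta$, it suffices to prove that for every $\delta>0$,
\begin{equation}\label{e:brush}
\|T_\lambda f\|_{L^2(\R^d\times I_1)}^2\lesssim\bigg(\lambda^{-1/2}\delta^{n-1}+\frac{\|g_2\|_1}{\delta^2\mu L^n}\bigg)\|f\|_2^2 .
\end{equation}
Partition the sphere into cells using a grid of side $\delta$, decompose $f$ accordingly, and expand the square. By \eqref{e:L2}, the pairs of cells at distance at most $\delta$ contribute the first term.

The product $m_{\lambda,v}m_{\lambda,v'}$ vanishes unless $\min_\pm|v\pm v'|\lesssim\lambda^{-1/2}$, and in that case $w_{v'}\sim w_v$. So the remaining pairs are controlled by the quadratic form in $|f|$ with the symmetric kernel
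\[
\mathcal K(x,v;x',v')=\int_{I_1}(w_v*w_{v'})(x+tv-x'-tv')\dd t,
\]
restricted to such $v,v'$ with $|v-v'|\ge\delta$. We have
\begin{multline*}
\iint\mathcal K\,|Sg_2(x',v')|\dd x'\dd\sigma(v')\\
\lesssim\int_{I_2}\int_{I_1}\int_{|v'-v|\ge\delta}\big(|g_2(\cdot,s)|*w_v\big)\big(x+sv+(s-t)(v'-v)\big)\dd\sigma(v')\dd t\dd s .
\end{multline*}
For fixed $s$, the map $(t,v')\mapsto(s-t)(v'-v)$ is injective, since a line through $v$ meets the sphere in at most one other point. Its Jacobian is $\frac12|s-t|^n|v-v'|^2\gtrsim L^n\delta^2$. The last display is therefore $O(\delta^{-2}L^{-n}\|g_2\|_1)$. Since $|Sg_2|\ge\mu$ on the support of $f$, Schur's test gives the second term in \eqref{e:brush}.
\end{proof}

Let $\mathcal P$ be the polytope of $(u,z,b)$ with $0\le u\le\frac12$, $0\le z\le1-u$ and
\[
0\le b\le\frac1{q_*}=\min\Big\{1-u,\ nu,\ \frac{n+1}2u+\frac{n-1}2z,\ u+nz\Big\}.
\]

\begin{lemma}\label{l:long}
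At each interior point of $\mathcal P$ there is $\eps_0>0$ such that $B(L)\lessapprox\lambda^{-\gamma_1}L^{-\eps_0}$ for all $L\ge1$.
\end{lemma}

\begin{proof}
If $z\ge u$, $|t_1-t_2|\ge L$ and $\|h_i\|_{r'}=1$, then
\[
\big\||S_{t_1}h_1S_{t_2}h_2|^{1/2}\big\|_{p'}\lesssim\lambda^{-\gamma_1}L^{-nu}.
\]
This follows by bilinear interpolation from \eqref{e:young} when $u=0$ and Lemma \ref{l:twotimes} when $u=z=\frac12$. Hence $B(L)\lesssim\lambda^{-\gamma_1}L^{b-nu}$ for $z\ge u$. In particular there is decay in $L$ at $(\frac12,\frac12,0)$. By interpolation with that point, it suffices to prove
\begin{equation}\label{e:nodecay}
B(L)\lesssim_\eps\lambda^{-\gamma_1}(\lambda L)^\eps
\end{equation}
at the vertices of $\mathcal P$.

Those with $z\ge u$ have just been treated. At $(\frac12,0,0)$ and $(\frac12,0,\frac12)$, \eqref{e:nodecay} follows from the linear estimate with $p=2$. There is one further vertex, present only when $n\ge2$, namely
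\[
p'=q'=\frac{n^2+n+2}{n+1},\qquad r'=\frac{n^2+n+2}{2n}.
\]
Here $p'=2+n\vartheta$, $\frac1{r'}=\frac{1+\vartheta}{p'}$, $z=\frac\vartheta{p'}$ and $\gamma_1=\frac1{(n+1)p'}$.

Suppose first that $|g_i|\le\mathbf 1_{E_i}$. For dyadic $\mu_1,\mu_2$, let $\mathcal F$ be the set on which $\mu_i\le|Sg_i|<2\mu_i$ for $i=1,2$. We may assume $\mu_i\lesssim L$. The geometric mean of Lemma \ref{l:brush} and its symmetric counterpart is
\[
|\mathcal F|(\mu_1\mu_2)^{\frac{2+\vartheta}2}\lesssim\lambda^{-\frac1{n+1}}L^{-n\vartheta}(|E_1||E_2|)^{\frac{1+\vartheta}2}.
\]
Multiply by $(\mu_1\mu_2)^{(n-1)\vartheta/2}\lesssim L^{(n-1)\vartheta}$. In terms of $\Phi_i=|\mathcal F|^{1/p'}\mu_i|E_i|^{-1/r'}$, the result is
\begin{equation}\label{e:rwt}
(\Phi_1\Phi_2)^{1/2}\lesssim\lambda^{-\gamma_1}L^{-z}.
\end{equation}

On the other hand, \eqref{e:young} gives $\|Sg_i\|_{p_1}\lesssim(\lambda L)^C\|g_i\|_{r_1}$ for all $(p_1,r_1)$ near $(p',r')$, since $1<r'<p'$. By Chebyshev's inequality, there is $\eps_1>0$ such that
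\[
\Phi_i\lesssim(\lambda L)^C\big([\mu_i]\,[|E_i|]\big)^{\eps_1},\qquad\text{where }[y]=\min\{y,y^{-1}\}.
\]
Take a weighted geometric mean of this and \eqref{e:rwt}, and sum in $\mu_1,\mu_2$. For each $\eps>0$ we find $\eps_2>0$ with
\[
\|Sg_1Sg_2\|_{p'/2}\lesssim\big(\lambda^{-\gamma_1}L^{-z}(\lambda L)^\eps\big)^2\prod_{i=1}^2|E_i|^{1/r'}[|E_i|]^{\eps_2}.
\]

By decreasing rearrangement, a general $g_i$ is a sum over $j\in\mathbb Z$ of functions which are $O(2^{-j/r'}\|g_i\|_{r'})$ and supported on sets of measure $2^j$. Summing the last estimate gives
\[
\big\||Sg_1Sg_2|^{1/2}\big\|_{p'}\lesssim\lambda^{-\gamma_1}L^{-z}(\lambda L)^\eps\|g_1\|_{r'}^{1/2}\|g_2\|_{r'}^{1/2}.
\]
Since $\|g_i\|_{r'}\le L^z\|g_i\|_{L^{p'}_tL^{r'}_x}$, this proves \eqref{e:nodecay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local} for $p<2$]
If $r=p$, then $q_*=p'$. We interpolate the $O(1)$ bound from $L^1$ to $L^\infty_tL^1_x$ with the case $p=r=2$, and obtain $\lambda^{-nu/2+\eps}=\lambda^{-\gamma_1+\eps}$.

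If $r>p$, we are at an interior point of $\mathcal P$. Subdividing the intervals shows that $B_K(L)\le K^2B(L/K)$. Taking $K$ comparable to a small power of $L$, Lemmas \ref{l:ends} and \ref{l:long} give $\eps_3>0$ such that, for large $L$,
\[
A(L)\le(1+CL^{-\eps_3})A(2L/3)+C_\eps\lambda^{-\gamma_1+\eps}L^{-\eps_3}.
\]
Iterating, $\sup_LA(L)\lessapprox A(1)+\lambda^{-\gamma_1}$. Lemma \ref{l:short} and duality now yield \eqref{e:local}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Sufficiency}
Let $T_{\lambda,j}f=\rho(m_{\lambda,v}(2^{-j}\lambda D)f)$ and $\Sigma=b+dc-da=\beta_++\beta_-$. A dyadic decomposition of \eqref{e:symbol} in $|\xi^\perp|$ gives
\[
\mathcal TP_jf=\sum_{\lambda=1,4,16,\dots}2^{j\Sigma}\lambda^{-\beta_-}T_{\lambda,j}f_{\lambda,j},
\]
where $f_{\lambda,j}(\cdot,v)$ is the convolution of $P_jf(\cdot,v)$ with a kernel of $L^1$ norm $O(1)$. By scaling, $T_{\lambda,j}$ has norm $(\lambda2^{-j})^\Sigma\|T_\lambda\|$ from $L^p$ to $\lqr$. Since $\beta_+<\beta_+^*$, Proposition \ref{p:local} lets us sum in $\lambda$. As the inequality is strict, the same is true at nearby exponents, and
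\begin{equation}\label{e:onej}
\|\mathcal TP_jf\|_{L^{\tilde q}_tL^{\tilde r}_x}\lesssim2^{j(\Sigma-\tilde\Sigma)}\|P_jf\|_{\tilde p},\qquad\tilde\Sigma=\frac1{\tilde q}+\frac d{\tilde r}-\frac d{\tilde p},
\end{equation}
for all $(\tilde p,\tilde q,\tilde r)$ close to $(p,q,r)$ to which the proposition applies.

To sum in $j$ we use a standard consequence of real interpolation (compare \cite{BCL}). If $s_-<s<s_+$, $\kappa>0$ and $\|G_j\|_{s_\pm}\le2^{j\kappa(1/s-1/s_\pm)}c_j$, then
\begin{equation}\label{e:real}
\Big\|\sum_j|G_j|\Big\|_{L^s}\lesssim\|c_j\|_{\ell^s},\qquad\Big\|\sum_j|G_j|\Big\|_{L^{s,\infty}}\lesssim\|c_j\|_{\ell^\infty}.
\end{equation}
Recall also that $\big\|\|P_jf\|_p\big\|_{\ell^s}\lesssim\|f\|_p$ when $s\ge\max\{p,2\}$.

\subsubsection*{The case $q>p$}
Vary $q$ in \eqref{e:onej}, and apply \eqref{e:real} to $G_j(t)=\|\mathcal TP_jf(\cdot,t)\|_r$. If $q\ge2$, this proves \eqref{e:main}. If $q<2$, it shows that $f\mapsto\|\mathcal Tf(\cdot,t)\|_r$ is of weak type $(p,q)$. In that case $r>p$, since $r=p$ would force $q>p'>2$. So the weak type bound also holds for all nearby $(\tilde p,\tilde q)$ with $\tilde r=r$ and $\tilde\Sigma=\Sigma$, and the Marcinkiewicz theorem gives \eqref{e:main}.

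\subsubsection*{The case $2\le p=q<r$}
Choose $r_-<r<r_+$ close to $r$, and put
\[
c_j(t)=\sum_\pm2^{-jd(1/r-1/r_\pm)}\|\mathcal TP_jf(\cdot,t)\|_{r_\pm}.
\]
By \eqref{e:real}, $\|\mathcal Tf(\cdot,t)\|_r^p\lesssim\sum_jc_j(t)^p$. Now integrate in $t$ and use \eqref{e:onej}.

\subsubsection*{The case $2\le p=q=r$}
For $p=2$ we use orthogonality. For $p>2$ we adapt the sharp function argument of Pramanik, Rogers and Seeger \cite{PRS}. Here $\Sigma=\frac1p$, and it suffices to show, for finite sums, that
\begin{equation}\label{e:diag}
\Big\|\sum_j2^{j/p}T_{\lambda,j}f_j\Big\|_p\lessapprox\lambda^{\frac1p-\beta_+^*}\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.
\end{equation}
On each dyadic cube of side $2^{-j}$ in $\R^{d+1}$, let $G_j$ equal the supremum of $|T_{\lambda,j}f_j|$ over that cube. Since $T_{\lambda,j}f_j$ has space-time frequency $O(2^j)$, we have $\|G_j\|_s\lesssim\|T_{\lambda,j}f_j\|_s$ for all $s\ge1$. Let $\mathbb E_l$ denote averaging over the dyadic cubes of side $2^{-l}$. On such a cube $G_j$ is constant if $j\le l$. So the dyadic Fefferman--Stein inequality gives
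\[
\Big\|\sum_j2^{j/p}G_j\Big\|_p\lesssim\sum_{m\ge1}\Big(\sum_j2^j\|\mathbb E_{j-m}G_j\|_p^p\Big)^{1/p}.
\]
Thus \eqref{e:diag} follows, on summing in $m$, from
\[
2^{j/p}\|\mathbb E_{j-m}G_j\|_p\lessapprox\min\big\{\lambda^{\frac1p-\beta_+^*},\ \lambda^C2^{-m(\frac12-\frac1p)}\big\}\|f_j\|_p .
\]

To prove this we may take $j=0$, by scaling. The first bound is Proposition \ref{p:local}. The second holds for $p=2$ by \eqref{e:L2}, so by interpolation it suffices to prove it for $p=\infty$. Let $\|f_0\|_\infty=1$, and let $B$ be a dyadic cube of side $2^m$. The restriction of $f_0$ to those $(x,v)$ whose line $t\mapsto(x+tv,t)$ meets $3B$ has $L^2$ norm $O(2^{md/2})$. By the $L^2$ bound it contributes $O(\lambda^C2^{-m/2})$ to the average of $G_0$ over $B$. The rest of $f_0$ contributes $O(\lambda^C2^{-m})$, by the decay of the kernel of $m_{\lambda,v}(\lambda D)$.

\subsection{Necessity}\label{ss:nec}
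Assume \eqref{e:main}. Sums of many widely separated spatial translates of one function show that $r\ge p$. Sums of the functions $f(x+t_kv,v)$, with widely separated $t_k$, show that $q\ge p$.

Below, $c_0$ is a small constant. Fix $\varphi_1$ on $\R$ and a radial $\varphi_2$ on $\R^n$, with $\varphi_1(0)=\varphi_2(0)=1$. We take their Fourier transforms smooth and nonnegative, and supported in $[1,2]$ and $\{1\le|\xi|\le2\}$ respectively.

If $\widehat f(\cdot,v)$ is supported where $\xi\cdot v\sim\lambda$ and $|\xi^\perp|\sim\lambda^{1/2}$, then applying \eqref{e:main} to $M_v(D)^{-1}f$ gives
\begin{equation}\label{e:test}
\|\rho f\|_{\lqr}\lesssim\lambda^{-\beta_+}\|f\|_p .
\end{equation}

\subsubsection*{Proof that $\beta_+\le\gamma_1,\gamma_2,\gamma_4$}
Let $f=\mathbf 1_\Omega(v)\varphi_1(\lambda x\cdot v)\varphi_2(\lambda^{1/2}x^\perp)$ with $\lambda$ large. Then $|\rho f|\gtrsim\sigma(\Omega)$ on $Z$ in each of the following cases, where $\mathbf e_1$ is the first basis vector:
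\begin{align*}
\Omega&=\{|v-\mathbf e_1|\le\lambda^{-1/2}\}, & Z&=\{|t|,\ \lambda|x_1-t|,\ \lambda^{1/2}|x-t\mathbf e_1|\le c_0\};\\
\Omega&=\Sp, & Z&=\{\lambda|t|,\ \lambda|x|\le c_0\};\\
\Omega&=\{|v_1-\tfrac12|\le\lambda^{-1/2}\}, & Z&=\{\lambda^{1/2}|t|,\ \lambda|x-2t\mathbf e_1|\le c_0\}.
\end{align*}
Hence
\[
\frac{\|\rho f\|_{\lqr}}{\|f\|_p}\gtrsim\sigma(\Omega)^{1-a}\lambda^{\frac{n+2}2a}\|\mathbf 1_Z\|_{\lqr}.
\]
The right-hand side is comparable to $\lambda^{-\gamma_1}$, $\lambda^{-\gamma_2}$ and $\lambda^{-\gamma_4}$ respectively, and we compare with \eqref{e:test}.

\subsubsection*{Proof that $\beta_+\le\gamma_3$}
For $\omega\in\Omega_\lambda$, choose $\xi_\omega$ with $\xi_\omega\cdot\omega=\lambda$ and $|\xi_\omega^\perp|=\lambda^{1/2}$. Let
\[
f_\omega(x,v)=\mathbf 1_{\{|v-\omega|\le c_0\lambda^{-1/2}\}}\,e^{ix\cdot\xi_\omega}\zeta(x),
\]
where $\zeta(0)=1$ and $\widehat\zeta$ is smooth and supported in a small ball about the origin. Then $|\rho f_\omega|\gtrsim\lambda^{-n/2}$ on a fixed neighbourhood of the origin. By Khintchine's inequality, some choice of signs in $f=\sum\pm f_\omega$ gives $\|\rho f\|_{\lqr}\gtrsim\lambda^{-n/4}$, while $\|f\|_p\sim1$.

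In all of these examples $\rho f=T_\lambda f$, and the lower bounds are also valid for infinite exponents. In view of Section \ref{ss:large}, they prove the sharpness of Theorem \ref{t:wave} as well.

\subsubsection*{Proof that $\beta_+\ne\gamma_2$}
If $\beta_+=\gamma_2$, then $\beta_-=-\frac{na}2$. Let
\[
f(x,v)=\varphi_1(x\cdot v)\sum_{k=1}^K2^{-kna}\varphi_2(2^{-k}x^\perp).
\]
The sum is $O\big((1+|x^\perp|)^{-na}(1+2^{-K}|x^\perp|)^{-1}\big)$, so $\|f\|_p\lesssim K^{1/p}$. On the Fourier support of the $k$th term we have $M_v\sim2^{kna}$, and therefore $\mathcal Tf(0,0)\gtrsim K$. As $\mathcal Tf$ has Fourier support in a fixed ball, Bernstein's inequality gives $\|\mathcal Tf\|_{\lqr}\gtrsim K$. This contradicts \eqref{e:main}, since $p>1$.

\subsubsection*{Proof that $q\ge q_*$}
Write $x=(x_1,x'',x_d)$ with $x''\in\R^{n-1}$. For large $L$ and $L^{-1}\le\delta\le\frac12$, let $\Omega=\{|v_1|\le L^{-1},\ |v''|\le\delta,\ v_d>0\}$ and, with $\zeta$ as above but on $\R^n$,
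\[
f(x,v)=\mathbf 1_\Omega(v)\varphi_1(x_1)\,\zeta\Big(\frac{x''}{\delta L},\frac{x_d}{1+\delta^2L}\Big).
\]
We have $|\xi|\sim|\xi^\perp|\sim1$ on the support of $\widehat f$, so \eqref{e:main} implies $\|\rho f\|_{\lqr}\lesssim\|f\|_p$. Also $|\rho f|\gtrsim\sigma(\Omega)\sim\delta^{n-1}L^{-1}$ on the set where
\[
|t|\le c_0L,\quad|x_1|\le c_0,\quad|x''|\le c_0\delta L,\quad|x_d-t|\le c_0(1+\delta^2L).
\]
With $u=1-a$ and $z=a-c$, it follows that
\[
(\delta^{n-1}L^{-1})^uL^b\lesssim\big((\delta L)^{n-1}(1+\delta^2L)\big)^z .
\]
The choices $\delta=L^{-1}$, $\delta=L^{-1/2}$ and $\delta=\frac12$ give, respectively,
\[
b\le nu,\qquad b\le\frac{n+1}2u+\frac{n-1}2z,\qquad b\le u+nz .
\]
Together with $q\ge p$, these say that $q\ge q_*$. This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
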